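\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of real-rootedness for the $Z$-polynomials
of sparse paving matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xie and Zhang that all zeros of the
$Z$-polynomial and of the $\gamma$-polynomial of a sparse paving matroid are
real and negative. We factor the polynomial in the Euler operator that
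produces the $\gamma$-polynomial. Apart from real linear factors, there is at
most one quadratic factor, and it is controlled by the linear and quadratic
coefficients of the $\gamma$-polynomial. Given the known coefficient formulas
and $\gamma$-positivity, the argument needs only sign changes, Rolle's
theorem, and elementary inequalities.
\end{abstract}

\section{Introduction}

Let $M$ be a matroid of rank $d$, and let $P_M(x)$ be its Kazhdan--Lusztig
polynomial, as defined by Elias, Proudfoot, and Wakefield~\cite{EPW}. The
$Z$-polynomial of Proudfoot, Xu, and Young~\cite{PXY} is the sum
$Z_M(x)=\sum_F x^{\rk F}P_{M/F}(x)$ over the flats $F$ of $M$. It has constant
term $1$ and is palindromic of degree $d$. It is conjectured in~\cite{PXY} that
its zeros always lie on the negative real axis. The corresponding statement for
$P_M(x)$ is false, by examples of Cheng and Liu~\cite{CL}.

Palindromicity allows us to write
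\begin{equation}\label{eq:transform}
Z_M(x)=(1+x)^d\,\Gamma_M\!\left(\frac{x}{(1+x)^2}\right),
\qquad
\Gamma_M(x)=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_ix^i,
\end{equation}
with $\gamma_0=1$. The polynomial $\Gamma_M(x)$ is the $\gamma$-polynomial of
$M$. Nonnegativity of its coefficients is due to Ferroni, Nasr, and
Vecchi~\cite{FNV} for sparse paving matroids, and to Ferroni, Matherne,
Stevens, and Vecchi~\cite{FMSV} in general.

Early cases of the conjecture include projective geometries~\cite{PXY} and
fans, wheels, and whirls~\cite{LXY}. Gao, Lu, Xie, Yang, and
Zhang~\cite{GLXYZ} used multiplier sequences to settle uniform matroids of
corank at most $15$, and Ferroni and Vecchi~\cite{FV} checked the sparse paving
matroids with at most $30$ elements. More recently, Zhang~\cite{ZhangThag}
treated the thagomizer matroids.

Recall that $M$ is \emph{sparse paving} if $M$ and its dual are both paving.
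Equivalently, each $d$-element subset is either a basis or a
circuit-hyperplane, that is, both a circuit and a hyperplane. Xie and Zhang
settled the conjecture for this whole class, and our purpose is to give a
simpler proof of their result.

\begin{theorem}[{Xie and Zhang~\cite[Theorem~1.1]{XZ}}]\label{thm:main}
For every sparse paving matroid $M$, all zeros of $\Gamma_M(x)$ and of $Z_M(x)$
are real and negative.
\end{theorem}

The proof in~\cite{XZ}, which is the only earlier one we know, writes
$\Gamma_M(x)=N(\vartheta)H(x)$. Here $\vartheta=x\,\mathrm d/\mathrm dx$ is the
Euler operator, $N$ is a polynomial, and $H$ has simple negative zeros. It then
shows that the Poisson transform of $N$ is real-rooted for $d\ge6$. This takes
a comparison of residues at the zeros of a Laguerre polynomial, and an estimate
at a test point that splits into two infinite ranges and eighteen computed
cases. Theorems of Jensen and of Craven and Csordas carry the conclusion back
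to $\Gamma_M(x)$, and ranks $4$ and $5$ have their own calculation.

We keep the formula $\Gamma_M(x)=N(\vartheta)H(x)$ and replace all of the later
steps by a factorization of $N$ itself. The signs of $N$ at integers reveal all
but at most two of its zeros, and the corresponding linear factors preserve
real-rootedness by a classical argument of Laguerre. Xie and Zhang use linear
factors in this way in their study of uniform
matroids~\cite[Lemmas~2.10 and~4.1]{XZ}, where $N$ is real-rooted. For sparse
paving matroids the last two zeros can be nonreal. Our new ingredient is
Lemma~\ref{lem:quadratic}, which shows that the resulting quadratic factor does
no harm if $\gamma_1^2\ge4\gamma_2$ and $\gamma_1$ is not too small. Both
conditions follow from one short estimate.

The only results we import are collected in Theorem~\ref{thm:known}. They
predate~\cite{XZ} and are also used there. Whatever we borrow from~\cite{XZ} is
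proved again below. We do not treat the separate interlacing theorems
of~\cite{XZ} for uniform matroids, nor Zhang's analogue of
Theorem~\ref{thm:main} for $P_M(x)$~\cite{ZhangKL}.

Section~\ref{sec:Euler} sets up the Euler-operator formula and studies linear
and quadratic factors. Section~\ref{sec:main} determines the signs of $N$,
estimates $\gamma_1$ and $\gamma_2$, and proves Theorem~\ref{thm:main}.

\section{The Euler operator and criteria for real zeros}\label{sec:Euler}

For a real polynomial $A(y)$, the operator $A(\vartheta)$ multiplies $x^i$ by
$A(i)$. In particular, any two such operators commute.

\subsection{An Euler-operator formula for
\texorpdfstring{$\Gamma_M(x)$}{Gamma(M)(x)}}

Let $M$ be a sparse paving matroid of rank $d$ on $m+d$ elements, let $\lambda$
be its number of circuit-hyperplanes, and put $q=\lfloor d/2\rfloor$. Define
\[
\phi(y)=\sum_{h=0}^{m-1}\frac{\binom{d+h}{h}}{(y+h)(y+h+1)}.
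\]

\begin{theorem}[\cite{FNV,WXZ}]\label{thm:known}
The coefficients of $\Gamma_M(x)$ are nonnegative. If $m,d\ge1$ and
$1\le i\le q$, then
\begin{equation}\label{eq:known}
\gamma_i=\frac{d!}{(d-2i)!\,i!\,(i-1)!}\,\phi(i)
-\frac{2\lambda}{i+1}\binom{d-1}{i-1}\binom{d-i}{i}.
\end{equation}
\end{theorem}

Nonnegativity is~\cite[Theorem~5.16]{FNV}. The first term of \eqref{eq:known}
is the coefficient for the uniform matroid, in the form found by Wu, Xie, and
Zhang~\cite[Theorem~3, Eq.~(2)]{WXZ}. The second is the correction
of~\cite[Eq.~(12), Proposition~5.12, and Remark~5.14]{FNV}.

Assume $m,d\ge1$, and set
\[
\psi(y)=\phi(y)-\frac{2\lambda}{d(y+1)}.
\]
Expanding the binomial coefficients turns \eqref{eq:known} into
\begin{equation}\label{eq:gamma}
\gamma_i=\frac{d!}{(d-2i)!\,i!\,(i-1)!}\,\psi(i)\qquad(1\le i\le q).
\end{equation}
Up to normalization, the two polynomials used in~\cite{XZ} are
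\[
N(y)=\frac{y(y+1)\cdots(y+m)}{m!}\,\psi(y),
\qquad
H(x)=\sum_{i=0}^{q}\frac{d!\,m!}{(d-2i)!\,i!\,(i+m)!}\,x^i.
\]
The poles of $\psi$ are simple and lie in $\{0,-1,\ldots,-m\}$, the residue at
$0$ is $1$, and $\psi(y)=-2\lambda/(dy)+O(y^{-2})$ at infinity. Hence $N$ is a
polynomial with
\begin{equation}\label{eq:N-basic}
\deg N\le m,\qquad N(0)=1,\qquad [y^m]N(y)=-\frac{2\lambda}{d\cdot m!}.
\end{equation}
Comparing coefficients with \eqref{eq:gamma} gives
\begin{equation}\label{eq:Euler}
\Gamma_M(x)=N(\vartheta)H(x).
\end{equation}

The next fact is~\cite[Lemma~2.3]{XZ}. We deduce it from the usual
Rodrigues-type argument for Gegenbauer polynomials.

\begin{lemma}\label{lem:H}
The zeros of $H(x)$ are simple and negative.
\end{lemma}

\begin{proof}
Extracting the coefficient of $t^d$ from
$\bigl((z^2-1)+2zt+t^2\bigr)^{m+d}$ gives
\[
\frac1{d!}\,\frac{\mathrm d^d}{\mathrm dz^d}(z^2-1)^{m+d}
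=\binom{m+d}{d}(z^2-1)^m(2z)^d\,H\!\left(\frac{z^2-1}{4z^2}\right).
\]
By Rolle's theorem, the left side has $d$ distinct zeros in $(-1,1)$. It is
even or odd, so it has $q$ distinct zeros in $(0,1)$. The map
$z\mapsto(z^2-1)/(4z^2)$ sends them to $q$ distinct negative zeros of $H$, and
$\deg H=q$.
\end{proof}

\subsection{Linear and quadratic factors}

The lemma for linear factors goes back to Laguerre; see
also~\cite[Lemma~2.8]{XZ}.

\begin{lemma}\label{lem:linear}
Let $F\in\R[x]$ have degree $n\ge1$, constant term $1$, and only simple
negative zeros. For every $a\in\R$, the zeros of $(1+a\vartheta)F$ are real and
simple. They are negative if $a\ge-1/n$.
\end{lemma}

\begin{proof}
We may assume $a\ne0$. At the zeros $\xi$ of $F$, the polynomial
$(1+a\vartheta)F$ takes the nonzero values $a\xi F'(\xi)$, which alternate in
sign. Each of the $n-1$ gaps between these points therefore contains an odd
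number of its zeros, counted with multiplicity. As its degree is at most $n$,
each gap contains exactly one zero, and any remaining zero is real and simple.
If $a\ge-1/n$, its coefficients are nonnegative and its constant term is $1$,
so its real zeros are negative.
\end{proof}

The next lemma is the key step. It makes no assumption on the zeros of $Q$.

\begin{lemma}\label{lem:quadratic}
Let $F\in\R[x]$ have constant term $1$ and only simple negative zeros. Let
$Q\in\R[y]$ satisfy $\deg Q\le2$ and $Q(0)=1$. Suppose that
\[
P(x)=Q(\vartheta)F(x)=1+p_1x+p_2x^2+\cdots
\]
has nonnegative coefficients and that
\[
p_1\ge2F'(0),\qquad p_1^2\ge4p_2.
\]
Then $P$ is real-rooted.
\end{lemma}

\begin{proof}
Put $n=\deg F$. If $n\le2$, the inequality $p_1^2\ge4p_2$ suffices, so let
$n\ge3$. Writing $Q(y)=1+ay+by(y-1)$, we have
\[
P=F+axF'+bx^2F''.
\]
Since $p_1=(1+a)F'(0)$ and $F'(0)>0$, the first inequality says that $a\ge1$.

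We first find all but two zeros of $P$ by evaluating it at the zeros of $F''$.
Let $\xi_1>\cdots>\xi_n$ be the zeros of $F$, and let
$\eta_1>\cdots>\eta_{n-2}$ be those of $F''$. By Rolle's theorem, $\eta_j$ lies
strictly between the $j$th and $(j+1)$st largest zeros of $F'$. Hence
$\eta_j<\xi_j$, and $F'(\eta_j)$ has sign $(-1)^j$. We claim that
\begin{equation}\label{eq:dominate}
|F(\eta_j)|<|\eta_jF'(\eta_j)|.
\end{equation}
This is clear if $F(\eta_j)=0$. Otherwise, differentiating
$F'/F=\sum_k(x-\xi_k)^{-1}$ and using $F''(\eta_j)=0$ gives
\[
\left(\frac{F'(\eta_j)}{F(\eta_j)}\right)^2
=\sum_{k=1}^n\frac1{(\eta_j-\xi_k)^2}
\ge\frac1{(\eta_j-\xi_1)^2}>\frac1{\eta_j^2},
\]
because $\eta_j<\xi_1<0$. This proves \eqref{eq:dominate}. Since $a\ge1$, the
value $P(\eta_j)=F(\eta_j)+a\eta_jF'(\eta_j)$ has sign $(-1)^{j+1}$. Thus $P$
has a zero in $(\eta_{j+1},\eta_j)$ for $1\le j\le n-3$. If $\deg P=n$, then
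$P$ has sign $(-1)^n$ near $-\infty$, and so it also has a zero in
$(-\infty,\eta_{n-2})$.

Call these zeros $-1/r_1>\cdots>-1/r_\ell$. Whether or not $\deg P=n$, we have
$\ell\ge\deg P-2$, so there are $u,v\in\R$ with
\[
P(x)=(1+ux+vx^2)\prod_{j=1}^{\ell}(1+r_jx).
\]
Put $R=r_1+\cdots+r_\ell\ge0$. From $-1/r_j<\eta_j<\xi_j$ we obtain
\[
R\le\sum_{k=1}^n\frac1{|\xi_k|}=F'(0)\le\frac{p_1}2.
\]
Comparing coefficients gives $p_1=u+R$ and $p_2\ge v+uR$. Hence $u\ge R$, and
\[
u^2-4v\ge u^2+4uR-4p_2\ge u^2+4uR-(u+R)^2=R(2u-R)\ge0.
\]
The factor $1+ux+vx^2$ is therefore real-rooted as well.
\end{proof}

\section{Real-rootedness for sparse paving matroids}\label{sec:main}

We keep the notation of Section~\ref{sec:Euler}. We first locate the linear
factors of $N(y)$ and then verify the inequalities needed for its quadratic
factor.

\subsection{Signs of \texorpdfstring{$N(y)$}{N(y)} at negative integers}

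\begin{lemma}\label{lem:signs}
Let $m,d\ge1$ and $0\le j\le m-1$. Then $(-1)^jN(-j)>0$, unless $j=1$ and
$2\lambda\ge d^2$.
\end{lemma}

\begin{proof}
For $j=0$, see \eqref{eq:N-basic}. For $1\le j\le m-1$, the residue of $\phi$
at $-j$ is $\binom{d+j}{j}-\binom{d+j-1}{j-1}>0$. This is also the residue of
$\psi$, except at $j=1$, where the residue of $\psi$ is $d-2\lambda/d$. Finally,
$N(-j)$ is $(-1)^jj!\,(m-j)!/m!$ times the residue of $\psi$ at $-j$.
\end{proof}

\subsection{Bounds on \texorpdfstring{$\lambda$, $\gamma_1$, and $\gamma_2$}
{lambda, gamma1, and gamma2}}

We use the standard bounds on $\lambda$ from~\cite[Proposition~5.15]{FNV}, and
recall their proof. A circuit-hyperplane has $d$ elements and is spanned by any
$d-1$ of them. Hence each $(d-1)$-set lies in at most one circuit-hyperplane,
and each $(d+1)$-set contains at most one. Counting these sets gives, for
$m,d\ge1$,
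\begin{equation}\label{eq:packing}
\lambda\le\beta:=\frac1d\binom{m+d}{d-1},
\qquad
\lambda\le\frac1m\binom{m+d}{d+1}=\frac1{d+1}\binom{m+d}{d}.
\end{equation}

\begin{proposition}\label{prop:bounds}
Let $m\ge1$ and $d\ge4$.
\begin{enumerate}
\item[(i)] If $m\le3$, then $2\lambda<d^2$.
\item[(ii)] If $m\ge4$, then $\gamma_1^2\ge4\gamma_2$. If also $d\ge6$, then
$\gamma_1\ge d(d-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), the second bound in \eqref{eq:packing} gives
$2\lambda\le(d+2)(d+3)/3<d^2$.

For (ii), put
\[
\kappa=\frac43\,d(d-3),\qquad s=\frac{(d-1)(m-4)}{m+2}\ge0.
\]
In the product $\beta=\prod_{k=1}^m\bigl(1+\frac{d-1}{k+1}\bigr)$, the first
four factors contribute at least $\kappa+2d$. Indeed, with $e=d-4\ge0$,
\[
\frac{(d+1)(d+2)(d+3)(d+4)}{120}-(\kappa+2d)
=\frac{e^4+26e^3+91e^2+26e+80}{120}>0.
\]
The other $m-4$ factors contribute at least $1+(m-4)(d-1)/(m+1)\ge1+s$.
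Therefore
\begin{equation}\label{eq:beta}
\beta\ge(\kappa+2d)(1+s).
\end{equation}

Next, $d(d-1)\phi(1)=\sum_{h=0}^{m-1}\binom{d+h}{d-2}=d\beta-d$. By
\eqref{eq:gamma}, \eqref{eq:packing}, and \eqref{eq:beta},
\begin{equation}\label{eq:gamma1}
\gamma_1=d(d-1)\phi(1)-(d-1)\lambda\ge\beta-d\ge\kappa+d.
\end{equation}
Since $\kappa+d-d(d-1)=d(d-6)/3$, this proves the last assertion.

The ratio of the $h$th terms of $\phi(2)$ and $\phi(1)$ is $(h+1)/(h+3)$, which
is at most $\frac m{m+2}=\frac23+\frac{m-4}{3(m+2)}$. Hence
\[
d(d-1)\psi(2)=d(d-1)\phi(2)-\frac23(d-1)\lambda
\le\frac23\gamma_1+\frac{m-4}{3(m+2)}\,d\beta
\le\frac23(\gamma_1+s\beta),
\]
where the last step uses $d\le2(d-1)$. By \eqref{eq:gamma},
\[
4\gamma_2=2d(d-1)(d-2)(d-3)\psi(2)\le\kappa(\gamma_1+s\beta).
\]
On the other hand, \eqref{eq:gamma1} and \eqref{eq:beta} give
\[
\gamma_1(\gamma_1-\kappa)\ge(\beta-d)(\beta-d-\kappa)
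\ge\beta(\beta-\kappa-2d)\ge\kappa s\beta.
\]
Thus $\gamma_1^2\ge\kappa(\gamma_1+s\beta)\ge4\gamma_2$.
\end{proof}

\subsection{Zeros of \texorpdfstring{$\Gamma_M(x)$ and $Z_M(x)$}
{Gamma(M)(x) and Z(M)(x)}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $\Gamma_M(x)$ is real-rooted. Indeed, its coefficients
are nonnegative and its constant term is $1$, so it then has the form
$\prod_{j=1}^{\ell}(1+r_jx)$ with every $r_j>0$. By \eqref{eq:transform},
\[
Z_M(x)=(1+x)^{d-2\ell}\prod_{j=1}^{\ell}\bigl(1+(2+r_j)x+x^2\bigr),
\]
and each quadratic factor has two negative zeros.

If $m=0$, then $Z_M(x)=(1+x)^d$ and $\Gamma_M(x)=1$. If $d\le3$, then
$\deg\Gamma_M\le1$. We may therefore assume $m\ge1$ and $d\ge4$.

\smallskip
\noindent\emph{Case 1: $2\lambda<d^2$.}
By Lemma~\ref{lem:signs}, $N$ has a zero $-\rho_j\in(-j-1,-j)$ for each
$0\le j\le m-2$. By \eqref{eq:N-basic}, there is $a\in\R$ with
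\[
N(y)=(1+ay)\prod_{j=0}^{m-2}\left(1+\frac y{\rho_j}\right).
\]
In \eqref{eq:Euler}, apply the factors of $N(\vartheta)$ to $H$ one at a time,
with $1+a\vartheta$ last. Lemmas~\ref{lem:H} and~\ref{lem:linear} show that
$\Gamma_M(x)$ is real-rooted.

\smallskip
\noindent\emph{Case 2: $2\lambda\ge d^2$.}
Proposition~\ref{prop:bounds} gives $m\ge4$ and $\gamma_1^2\ge4\gamma_2$. This
finishes the proof when $\deg\Gamma_M\le2$, so assume $d\ge6$.

By Lemma~\ref{lem:signs}, $N$ has a zero $-\rho_j\in(-j-1,-j)$ for each
$2\le j\le m-2$. Moreover, $N(q)\ge0$ because $\gamma_q\ge0$, while the leading
coefficient of $N$ is negative by \eqref{eq:N-basic}. So $N$ also has a zero
$\rho\ge q$, and
\[
N(y)=Q(y)\left(1-\frac y\rho\right)
\prod_{j=2}^{m-2}\left(1+\frac y{\rho_j}\right),
\]
where $Q$ is a real quadratic with $Q(0)=1$. Thus
$\Gamma_M(x)=Q(\vartheta)F(x)$, where
\[
F(x)=\left(1-\frac\vartheta\rho\right)
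\prod_{j=2}^{m-2}\left(1+\frac\vartheta{\rho_j}\right)H(x).
\]
By Lemmas~\ref{lem:H} and~\ref{lem:linear}, $F$ has only simple negative zeros,
and $F(0)=1$. Since $H'(0)=d(d-1)/(m+1)$ and $\rho_j>j$,
\[
F'(0)\le\frac{d(d-1)}{m+1}\prod_{j=2}^{m-2}\frac{j+1}{j}
=\frac{d(d-1)}2\cdot\frac{m-1}{m+1}<\frac{\gamma_1}2,
\]
where the last inequality is from Proposition~\ref{prop:bounds}(ii).
Lemma~\ref{lem:quadratic} now shows that $\Gamma_M(x)$ is real-rooted.
\end{proof}

\begin{remark}
The quadratic $Q$ can have nonreal zeros, so linear factors alone do not
suffice. Take the sparse paving matroid whose circuit-hyperplanes are the
blocks of the Steiner system $S(5,6,12)$. Here $m=d=6$ and $\lambda=132$, and
\[
\Gamma_M(x)=1+126x+636x^2+152x^3,
\qquad
N(y)=1-\frac{89}{60}\,y+\frac{561}{40}\,y^2+\cdots.
\]
The squares of the reciprocals of the zeros of $N$ sum to
$(89/60)^2-561/20<0$, so these zeros are not all real.
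\end{remark}

\end{document}
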